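\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[Berezin-Li-Yau inequalities with a remainder term]
{An elementary proof of the Berezin-Li-Yau inequality with a remainder term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Weidl's two-term bound on the Riesz
means $\sum_k(\La-\lambda_k)_+^\sigma$, $\sigma\geq 3/2$, of the Dirichlet
Laplacian in an arbitrary open set, with the optimal constant in the remainder.
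The sharp Lieb-Thirring inequality for operator valued potentials, on which the
bound has rested so far, is replaced by the expansion of a single square.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^d$ be open. The min-max values of the Dirichlet Laplacian
$-\Delta^D_\Om$ are
\begin{equation}\label{minmax}
\lambda_k(\Om)=\inf_{\substack{E\subset C_0^\infty(\Om)\\ \dim E=k}}\
\max_{u\in E,\ \|u\|=1}\|\nabla u\|^2\,,\qquad k\in\N\,,
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm and $\lambda_k(\emptyset)=+\infty$.
We study the Riesz means
\[
S_{\sigma,d}(\Om,\La)=\sum_k\big(\La-\lambda_k(\Om)\big)_+^\sigma\,,\qquad\sigma>0\,.
\]
If this sum is finite, as it is for bounded $\Om$, then the spectrum below $\La$
is discrete, and the numbers $\lambda_k(\Om)<\La$ list it with multiplicities.

The size of $S_{\sigma,d}$ for large $\La$ is governed by the classical constants
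\[
L^{cl}_{\sigma,d}=\int_{\R^d}(1-|\xi|^2)_+^\sigma\,\frac{d\xi}{(2\pi)^d}
=\frac{\Gamma(\sigma+1)}{(4\pi)^{d/2}\,\Gamma(\sigma+1+d/2)}\,,
\]
which satisfy
\begin{equation}\label{prod}
L^{cl}_{\sigma,0}=1\,,\qquad L^{cl}_{\frac32,1}=\frac3{16}\,,\qquad
L^{cl}_{\sigma,m}\,L^{cl}_{\sigma+\frac m2,1}=L^{cl}_{\sigma,m+1}\,.
\end{equation}
Namely, in a bounded Lipschitz domain one has the two-term Weyl formula \cite{FL}
\[
S_{\sigma,d}(\Om,\La)=L^{cl}_{\sigma,d}\vol(\Om)\La^{\sigma+\frac d2}
-\frac14L^{cl}_{\sigma,d-1}|\partial\Om|\La^{\sigma+\frac{d-1}2}
+o\big(\La^{\sigma+\frac{d-1}2}\big)\,,\qquad\La\to+\infty\,.
\]
By the inequality of Berezin \cite{B} and of Li and Yau \cite{LY}, the first
term is an upper bound at every energy if $\sigma\geq1$. Melas \cite{M} improved
this by a correction which is of lower order than the boundary term. For
$\sigma\geq 3/2$ Weidl \cite{W} found a correction of the right order which needs
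no regularity of the boundary. His result is Theorem \ref{main} below; for later
developments see \cite{GLW,GW,Lar}.

The proof in \cite{W} compares $-\Delta_\Om^D$ with a Schr\"odinger operator with
an operator valued potential, and then quotes the sharp Lieb-Thirring inequality
of Laptev and Weidl \cite{LW}. The difficulty lies in the latter. It was obtained
by approximation from the case of matrix potentials, and that case from trace
formulae of scattering theory. The simplest route known to us replaces the trace
formulae by the commutation method of Benguria and Loss \cite{BL1}, which removes
the eigenvalues successively with the help of matrix Riccati equations.

In this note we prove Theorem \ref{main} directly. The argument
\begin{itemize}
\item works with the eigenfunctions of $-\Delta^D_\Om$ themselves, so that no
operator valued potential has to be constructed or approximated,
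\item uses one integration by parts in place of scattering theory or commutation,
\item needs from spectral theory only the min-max principle and the eigenfunction
expansion in bounded open sets,
\item applies to magnetic Laplacians as well.
\end{itemize}
It says nothing new about exponents $\sigma<3/2$.

The method has close relatives in recent work on the one-dimensional
Lieb-Thirring conjecture. Read and Schulz \cite{RS}, extending a scalar argument
of Benguria and Loss \cite{BL2}, settled the exponent $1$ by completing a square
which involves the cumulative Gram matrix of an orthonormal family. The preprints
\cite{O1,O2} treat all exponents strictly between $1/2$ and $3/2$ by an ``action
inequality''. Its proof uses a path of matrices from $K$ to $-K$, where $K$ is the
diagonal matrix of square roots of the binding energies, and this path is found
by a topological continuation argument for a regularised nonlinear equation.
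Our inequality \eqref{square} is the counterpart of the action inequality at the
exponent $3/2$. The observation made here is that at this exponent the path can be
written down: for suitably weighted eigenfunctions it is an affine function of
their cumulative Gram matrix. We have not found this shortcut in the literature.
The other ingredients are known. Step 2 below is a form of the usual duality
between spectral and kinetic inequalities, compare \cite{DLL}. Step 3 combines
the Aizenman-Lieb argument \cite{AL}, induction in the dimension \cite{Lap,LW}
and the one-dimensional estimate of \cite{W}. We prove all of them in the form
needed.

In section 2 we state the theorem and show that its constant cannot be improved.
Section 3 contains the proof of the inequality.

\section{Statement of the Result}

\subsection*{Notation}

We keep the notation of \cite{W}. Write $x=(x',t)\in\R^{d-1}\times\R$, where
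$\R^0$ is a point of measure one. The open set $\Om(x')=\{t\,|\,(x',t)\in\Om\}$
is a disjoint union of open intervals. Given $\La>0$, call such an interval
\emph{long} if its length exceeds $l_\La=\pi\La^{-1/2}$. Let $\Om_\La(x')$ be the
union and $\varkappa(x',\La)$ the number of the long intervals, and
put\footnote{The set $\Om_\La$ is open, since it consists of the points lying on
a compact segment in $\Om$ of length $l_\La$ parallel to the $t$-axis. The
function $\varkappa(\cdot,\La)$ is Borel measurable. Indeed, if $(q_n)$
enumerates $\mathbb Q$, it counts those $n$ for which $\Om_\La(x')$ contains
$q_n$ but none of the closed segments joining $q_n$ to $q_m$, $m<n$, and each of
these inclusions is an open condition on $x'$.}
\[
\Om_\La=\{(x',t)\,|\,t\in\Om_\La(x')\}\,,\qquad
d_\La(\Om)=\int_{\R^{d-1}}\varkappa(x',\La)\,dx'\,.
\]
Clearly $l_\La\, d_\La(\Om)\leq\vol(\Om_\La)$.

\subsection*{A basic estimate}

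For $\mu>0$ let
\[
b_\mu=\int_0^1(1-t^2)^\mu\,dt=\frac12B\Big(1+\mu,\frac12\Big)=\pi L^{cl}_{\mu,1}\,,
\]
where $B$ is the Beta function, and define
\begin{equation}\label{f}
f_\mu(A)=Ab_\mu-\sum_{j=1}^\infty\Big(1-\frac{j^2}{A^2}\Big)_+^\mu\,,\qquad
\varepsilon_\mu=\inf_{A\geq1}f_\mu(A)\,.
\end{equation}
The function $f_\mu$ is continuous and $f_\mu(1)=b_\mu$. The probability density
$p(t)=2\mu t(1-t^2)^{\mu-1}$ on $(0,1)$ has mean $b_\mu$ and gives the mass
$(1-j^2A^{-2})_+^\mu$ to the set $\{At\geq j\}$. Therefore
\[
f_\mu(A)=\int_0^1\big(At-\lfloor At\rfloor\big)\,p(t)\,dt>0\,.
\]
As $A\to+\infty$, the average of $At-\lfloor At\rfloor$ over any fixed interval
tends to $1/2$. Approximating $p$ in $L^1$ by step functions we get
$f_\mu(A)\to1/2$. Hence
\begin{equation}\label{eps}
0<4\varepsilon_\mu\leq2\min\Big\{1,B\Big(1+\mu,\frac12\Big)\Big\}\,.
\end{equation}

\subsection*{Main Result}

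\begin{theorem}\label{main}
Let $\sigma\geq3/2$ and $\mu=\sigma+\frac{d-1}2$. For all open sets
$\Om\subset\R^d$ and all $\La>0$ we have
\begin{equation}\label{mainres}
S_{\sigma,d}(\Om,\La)\leq L^{cl}_{\sigma,d}\vol(\Om_\La)\La^{\sigma+\frac d2}
-\nu\,\frac{L^{cl}_{\sigma,d-1}}4\,d_\La(\Om)\La^{\sigma+\frac{d-1}2}
\end{equation}
with $\nu=4\varepsilon_\mu$, where the r.h.s.\ is read as $+\infty$ if
$\vol(\Om_\La)=\infty$. No larger $\nu$ is admissible. Thus the optimal constant
satisfies
\[
0<4\varepsilon_\mu=\nu(\sigma,d)\leq2\min\Big\{1,B\Big(1+\mu,\frac12\Big)\Big\}\,.
\]
\end{theorem}

\subsection*{Comments}

\begin{remark}
This is Theorem 2.1 of \cite{W}, except that the inequality
$4\varepsilon_\mu\leq\nu(\sigma,d)$ stated there has become an equality.
\end{remark}

\begin{remark}
The volume of $\Om$ may be infinite, and nothing is assumed about the spectrum.
If $\vol(\Om_\La)<\infty$, its discreteness below $\La$ is part of the conclusion.
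\end{remark}

\subsection*{The upper bound}

Suppose that \eqref{mainres} holds for all $\Om$ and $\La$ with some $\nu$.
As in \cite{W} we test it on boxes, but we keep the energy and the height fixed.
Take $\La=1$ and $\Om=(0,R)^{d-1}\times(0,\pi A)$ with $A>1$. The eigenvalues are
$\pi^2|n|^2R^{-2}+j^2A^{-2}$ with $n\in\N^{d-1}$, $j\in\N$. The sum over $n$ is a
Riemann sum, so
\[
\lim_{R\to\infty}R^{1-d}S_{\sigma,d}(\Om,1)
=L^{cl}_{\sigma,d-1}\sum_{j=1}^\infty\Big(1-\frac{j^2}{A^2}\Big)_+^\mu
=L^{cl}_{\sigma,d-1}\big(Ab_\mu-f_\mu(A)\big)\,.
\]
Here $\Om_\La=\Om$ and $d_\La(\Om)=R^{d-1}$, and by \eqref{prod} the r.h.s.\ of
\eqref{mainres} equals $R^{d-1}L^{cl}_{\sigma,d-1}(Ab_\mu-\nu/4)$. Hence
$\nu\leq4f_\mu(A)$ for all $A>1$, and $\nu\leq4\varepsilon_\mu$ by continuity.
In view of \eqref{eps} it remains to prove \eqref{mainres} with
$\nu=4\varepsilon_\mu$.

\section{The proof of the main result}

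For $d\geq2$ we split off the first coordinate, $x=(s,y)\in\R\times\R^{d-1}$, and
put $\Om^s=\{y\,|\,(s,y)\in\Om\}$. In the first two steps we show that
\begin{equation}\label{slice}
S_{\frac32,d}(\Om,\La)\leq\frac3{16}\int_\R S_{2,d-1}(\Om^s,\La)\,ds\,,\qquad\La\in\R\,,
\end{equation}
and in the third step we iterate this bound. A compact subset of one section lies
in all nearby sections. Hence, by \eqref{minmax}, Riesz means of sections of any
dimension are lower semicontinuous in the frozen variables, and in particular
measurable.

\subsection*{Step 1: Expanding a square}

Let $u$ be a column vector with entries $u_1,\dots,u_N\in C_0^\infty(\Om)$,
extended by zero. Consider the Hermitian $N\times N$ matrices
\[
G(s)=\int_{\R^{d-1}}uu^*\,dy\,,\qquad K=\int_\R G(s)\,ds\,,\qquad
M(s)=K-2\int_{-\infty}^sG(r)\,dr\,.
\]
Then $G$ has compact support, $M'=-2G$, and $M$ runs from $K$ to $-K$.
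Integration by parts and the identity $(\tr M^3)'=3\tr(M^2M')$ give
\begin{align*}
2\re\int_{\R^d}(\partial_su)^*Mu\,dx&=\int_\R\tr(MG')\,ds=2\int_\R\tr G^2\,ds\,,\\
\int_{\R^d}|Mu|^2\,dx&=\int_\R\tr(M^2G)\,ds=-\frac16\int_\R(\tr M^3)'\,ds=\frac13\tr K^3\,.
\end{align*}
Consequently
\begin{equation}\label{square}
0\leq\|\partial_su-Mu\|^2=\|\partial_su\|^2-2\int_\R\tr G^2\,ds+\frac13\tr K^3\,.
\end{equation}

\subsection*{Step 2: Passing to the sections}

Assume first that $\Om$ is bounded. Fix $s$ with $\Om^s\neq\emptyset$, let
$(\psi_k)$ be an orthonormal basis of Dirichlet eigenfunctions of $\Om^s$ with the
eigenvalues $\lambda_k(\Om^s)$, and expand $u(s,\cdot)=\sum_kc_k\psi_k$ with
$c_k\in\C^N$. By Parseval's identity $G(s)=\sum_kc_kc_k^*$, so that
\[
\tr G(s)^2=\sum_{k,m}|c_k^*c_m|^2\geq\sum_k|c_k|^4\,.
\]
Since $\alpha\beta\leq\frac18\alpha_+^2+2\beta^2$ for $\alpha\in\R$ and
$\beta\geq0$, it follows that
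\[
\int_{\R^{d-1}}\big(\La|u|^2-|\nabla_yu|^2\big)\,dy
=\sum_k\big(\La-\lambda_k(\Om^s)\big)|c_k|^2
\leq\frac18S_{2,d-1}(\Om^s,\La)+2\tr G(s)^2\,.
\]
For empty sections both sides vanish. We integrate in $s$ and add \eqref{square}.
The terms with $G$ cancel, and we are left with
\begin{equation}\label{trial}
\La\|u\|^2-\|\nabla u\|^2-\frac13\tr K^3\leq\frac18\int_\R S_{2,d-1}(\Om^s,\La)\,ds\,,
\qquad K=\int_\Om uu^*\,dx\,.
\end{equation}
The l.h.s.\ is continuous in the $H^1$-norm, so \eqref{trial} holds for all
$u_1,\dots,u_N\in H^1_0(\Om)$.

Now let $\varphi_1,\dots,\varphi_N$ be orthonormal eigenfunctions of
$-\Delta^D_\Om$ for all the eigenvalues $\lambda_j<\La$ (if there are none,
\eqref{slice} is trivial), and choose\footnote{The weights are suggested by the
formula $V=4\sum_j\kappa_j\varphi_j^2$ for a reflectionless operator
$-d^2/ds^2-V$ with eigenvalues $-\kappa_j^2$, see \cite{GGKM}. The proof does not
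use this formula.}
\[
u_j=(\La-\lambda_j)^{1/4}\varphi_j\,.
\]
Then $K$ is diagonal with entries $(\La-\lambda_j)^{1/2}$, and
\[
\La\|u\|^2-\|\nabla u\|^2=\tr K^3=S_{\frac32,d}(\Om,\La)\,.
\]
So the l.h.s.\ of \eqref{trial} equals $\frac23S_{\frac32,d}(\Om,\La)$, which
proves \eqref{slice}.

If $\Om$ is unbounded, we apply this to $\Om\cap\{|x|<R\}$. By \eqref{minmax} the
r.h.s.\ of \eqref{slice} for this set does not exceed the one for $\Om$, while its
min-max values decrease to $\lambda_k(\Om)$ as $R\to\infty$. Monotone convergence
yields \eqref{slice} for $\Om$.

\subsection*{Step 3: Iteration}

For $\sigma>3/2$ we replace $\La$ by $\La-\tau$ in \eqref{slice} and integrate
against $\tau^{\sigma-5/2}d\tau$, using
\[
\int_0^\infty\tau^{\sigma-\frac52}(\alpha-\tau)_+^q\,d\tau
=B\Big(\sigma-\frac32,q+1\Big)\alpha_+^{\sigma+q-\frac32}
\]
with $q=3/2$ on the left and $q=2$ on the right. Since
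$\frac3{16}B(\sigma-\frac32,3)/B(\sigma-\frac32,\frac52)=L^{cl}_{\sigma,1}$, we get
\[
S_{\sigma,d}(\Om,\La)\leq L^{cl}_{\sigma,1}\int_\R S_{\sigma+\frac12,d-1}(\Om^s,\La)\,ds\,.
\]
For $\sigma=3/2$ this is \eqref{slice} itself. We apply this bound $d-1$ times,
raising the exponent by $1/2$ each time. By \eqref{prod} the result is
\begin{equation}\label{lines}
S_{\sigma,d}(\Om,\La)\leq L^{cl}_{\sigma,d-1}\int_{\R^{d-1}}S_{\mu,1}(\Om(x'),\La)\,dx'\,,
\end{equation}
which is trivially true for $d=1$ as well.

Let $\vol(\Om_\La)<\infty$. Then for a.e.\ $x'$ the long intervals of $\Om(x')$
are bounded and finite in number. An interval of length $Al_\La$ has the Dirichlet
eigenvalues $\La j^2A^{-2}$, $j\in\N$. It contributes nothing to $S_{\mu,1}$ if
$A\leq1$, and by \eqref{f} at most $\La^\mu(Ab_\mu-\varepsilon_\mu)$ if $A>1$.
Summing over the intervals we find
\[
S_{\mu,1}(\Om(x'),\La)\leq L^{cl}_{\mu,1}\,|\Om_\La(x')|\,\La^{\mu+\frac12}
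-\varepsilon_\mu\,\varkappa(x',\La)\,\La^\mu\,.
\]
We insert this into \eqref{lines} and use
$L^{cl}_{\sigma,d-1}L^{cl}_{\mu,1}=L^{cl}_{\sigma,d}$. This gives \eqref{mainres}
with $\nu=4\varepsilon_\mu$, and Theorem \ref{main} is proved. \qed

\subsection*{The magnetic case}

The same proof yields the magnetic version of \eqref{mainres} given in \cite{W}.
For $a\in L^2_{loc}(\Om,\R^d)$ define $\lambda_k(\Om,a)$ by \eqref{minmax} with
$\nabla-ia$ in place of $\nabla$. We claim that \eqref{mainres} with
$\nu=4\varepsilon_\mu$ holds for the Riesz means of these numbers.

Let first $a\in C_0^\infty(\R^d,\R^d)$, and equip $\Om^s$ with the vector potential
$(a_2,\dots,a_d)(s,\cdot)$. In bounded sets the form domain is still $H^1_0$ and
the spectrum is discrete. The Riesz means of the sections are lower semicontinuous
as before, since $a$ is continuous. With $D=\partial_s-ia_1$ we have
\[
\partial_s(uu^*)=(Du)u^*+u(Du)^*\,,
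\]
and this is the only property of $\partial_su$ used in Step 1. Hence
\eqref{square} holds with $Du$ in place of $\partial_su$, and the argument up to
\eqref{lines} is unchanged. On $\Om(x')$ the remaining component $a_d$ is removed
by multiplication with $\exp\big(i\int_0^ta_d(x',r)\,dr\big)$. The claim follows
for such $a$.

In general choose $a^{(n)}\in C_0^\infty(\Om,\R^d)$ with $a^{(n)}\to a$ in
$L^2_{loc}(\Om)$. The quadratic forms converge uniformly on the unit sphere of each
finite-dimensional $E\subset C_0^\infty(\Om)$. Thus
$\limsup_n\lambda_k(\Om,a^{(n)})\leq\lambda_k(\Om,a)$, and by Fatou's lemma
\[
\sum_k\big(\La-\lambda_k(\Om,a)\big)_+^\sigma
\leq\liminf_{n\to\infty}\sum_k\big(\La-\lambda_k(\Om,a^{(n)})\big)_+^\sigma\,.
\]
As the r.h.s.\ of \eqref{mainres} does not depend on $n$, the claim follows.

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman, E. H. Lieb, \emph{On semi-classical bounds for
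eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978), 427--429.

\bibitem{BL1} R. Benguria, M. Loss, \emph{A simple proof of a theorem of Laptev
and Weidl}, Math. Res. Lett. \textbf{7} (2000), 195--203.

\bibitem{BL2} R. Benguria, M. Loss, \emph{Connection between the Lieb-Thirring
conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on
the plane}, Contemp. Math. \textbf{362} (2004), 53--61.

\bibitem{B} F. A. Berezin, \emph{Covariant and contravariant symbols of operators},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1134--1167.

\bibitem{DLL} J. Dolbeault, A. Laptev, M. Loss, \emph{Lieb-Thirring inequalities
with improved constants}, J. Eur. Math. Soc. \textbf{10} (2008), 1121--1126.

\bibitem{FL} R. L. Frank, S. Larson, \emph{Riesz means asymptotics for Dirichlet
and Neumann Laplacians on Lipschitz domains}, Invent. Math. \textbf{241} (2025);
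arXiv:2407.11808.

\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal, R. M. Miura,
\emph{Korteweg-de Vries equation and generalizations. VI. Methods for exact
solution}, Comm. Pure Appl. Math. \textbf{27} (1974), 97--133.

\bibitem{GLW} L. Geisinger, A. Laptev, T. Weidl, \emph{Geometrical versions of
improved Berezin-Li-Yau inequalities}, J. Spectr. Theory \textbf{1} (2011), 87--109.

\bibitem{GW} L. Geisinger, T. Weidl, \emph{Sharp spectral estimates in domains of
infinite volume}, Rev. Math. Phys. \textbf{23} (2011), 615--641.

\bibitem{Lap} A. Laptev, \emph{Dirichlet and Neumann eigenvalue problems on domains
in Euclidean spaces}, J. Funct. Anal. \textbf{151} (1997), 531--545.

\bibitem{LW} A. Laptev, T. Weidl, \emph{Sharp Lieb-Thirring inequalities in high
dimensions}, Acta Math. \textbf{184} (2000), 87--111.

\bibitem{Lar} S. Larson, \emph{On the remainder term of the Berezin inequality on a
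convex domain}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2167--2181.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the Schr\"odinger equation and the
eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{M} A. D. Melas, \emph{A lower bound for sums of eigenvalues of the
Laplacian}, Proc. Amer. Math. Soc. \textbf{131} (2003), 631--636.

\bibitem{O1} OpenAI, \emph{Sharp one-dimensional Lieb-Thirring constants},
preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{O2} OpenAI, \emph{Sharp one-dimensional Lieb-Thirring inequalities for
matrix potentials}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem{RS} L. Read, M. R. Schulz, \emph{The sharp one-dimensional Lieb-Thirring
inequality for the sum of eigenvalues}, preprint (2026), arXiv:2609.10478.

\bibitem{W} T. Weidl, \emph{Improved Berezin-Li-Yau inequalities with a remainder
term}, Amer. Math. Soc. Transl. Ser. 2 \textbf{225} (2008), 253--263;
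arXiv:0711.4925.

\end{thebibliography}

\end{document}
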